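\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}
\title{Powerful coclass and the coexponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traustason and Williams proved that a powerfully nilpotent $p$-group of powerful coclass $d$ has rank at most $d+1$ and exponent at most $p^{d+1}$, so that there are only finitely many such groups for given $p$ and $d$. We give a short proof of this theorem, with the same bounds, that treats all primes alike. It rests on the fact that a powerful $p$-group is generated by its elements of maximal order. As a supplement we improve the resulting bound on the order from $p^{(d+1)^{2}}$ to $p^{1+d(d+1)/2}$.
\end{abstract}

\section{Introduction and basic notions}

This note concerns the finiteness theorem for powerfully nilpotent groups. These groups were introduced by Traustason and Williams \cite{TW} as a subclass of the powerful $p$-groups of Lubotzky and Mann \cite{LM}, and were studied further in \cite{TW2,TW3}. If such a group has order $p^{n}$, rank $r$, exponent $p^{e}$ and powerful class $c$, then
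$$r\leq n-c+1\quad\mbox{and}\quad e\leq n-c+1,$$
and so there are finitely many groups of each powerful coclass $n-c$ \cite[Theorems 2.6, 3.5 and 3.6]{TW}. (The enumeration of groups of exponent $p^{2}$ in \cite{TW} is a separate result and is not treated here.)

The exponent bound is the harder part. The proof in \cite{TW}, which is the only one we know of, first constructs generators adapted to a powerfully central chain. It then derives commutator congruences from Shalev's interchange lemma \cite{Sh} and uses them to shorten the chain between consecutive power subgroups. We need none of these steps. We read the bound as $c-1\leq n-e$, where $p^{n-e}$ is the smallest index of a cyclic subgroup. When we factor out the terms of a shortest powerfully central chain one at a time, this index turns out to drop at every step after the first. The proof is complete at the end of Section 2. Section 3, on which it does not depend, sharpens the bound on the order.

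The number $n-e$ is the coexponent of Sanders and Wilde \cite{SW}, who used it to bound the ordinary nilpotence class for odd $p$. Bai, Ma and Zhang \cite{BMZ} gave a sharp bound of that kind for powerful groups. Such bounds do not suffice here, as the powerful class can exceed the nilpotence class. Two of our ingredients have earlier sources. Lemma 2.2 is the observation made for the upper powerfully central series in \cite[Lemma 2.5]{TW}. Lemma 2.1 adapts a classical remark, due as far as we know to P.~Hall \cite{H}: a group whose generators have a common non-trivial power cannot be of the form $E/Z(E)$.

\medskip
Throughout, $p$ is any prime and $G$ is a finite $p$-group. We write $G^{m}$ for the subgroup generated by all $m$th powers, and the {\it rank} of $G$ is its minimal number of generators.

\medskip\noindent
{\bf Definition}. We call $G$ {\it powerful} if $[G,G]$ lies in $G^{p}$ (for odd $p$) or in $G^{4}$ (for $p=2$). This property passes to quotients.

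\medskip\noindent
{\bf Definition} \cite{TW}. A {\it powerfully central chain} of $G$ of length $m$ is a chain of subgroups
$$\{1\}=H_{0}\leq H_{1}\leq\cdots\leq H_{m}=G$$
with $[H_{i},G]\leq H_{i-1}^{p}$ for $1\leq i\leq m$. Its terms are necessarily normal in $G$, and $H_{1}$ is central. A powerful group with such a chain is {\it powerfully nilpotent}. The least possible length $c$ is its {\it powerful class}, and if $|G|=p^{n}$ then $n-c$ is its {\it powerful coclass}.

\medskip\noindent
{\bf Definition} \cite{SW}. The {\it coexponent} $f(G)$ is the integer for which $p^{f(G)}$ is the smallest index of a cyclic subgroup of $G$. Thus $f(G)=n-e$ when $G$ has order $p^{n}$ and exponent $p^{e}$.

\medskip
Our proof of the finiteness theorem quotes only the following textbook facts; see \cite{LM} or \cite[Theorem 2.7 and Corollary 2.8]{DDMS}.

\begin{theo}[Lubotzky and Mann]
Let $G=\langle a_{1},\ldots,a_{m}\rangle$ be a powerful $p$-group. Then\\
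(a) $G^{p^{k}}=\langle a_{1}^{p^{k}},\ldots,a_{m}^{p^{k}}\rangle$ for all $k\geq 0$;\\
(b) $G=\langle a_{1}\rangle\cdots\langle a_{m}\rangle$.
\end{theo}

\begin{lemm}
A powerful $p$-group $G$ is generated by its elements of maximal order.
\end{lemm}
{\bf Proof}\ \ We may assume that $G$ has exponent $p^{e}>1$. Let $L$ be the subgroup generated by the elements of order less than $p^{e}$. If $L=G$, then Theorem 1.1(a) gives $G^{p^{e-1}}=\{1\}$, which is false. So $L$ is proper, and therefore $G\setminus L$ generates $G$. All elements of $G\setminus L$ have order $p^{e}$. $\Box$

\section{Bounding the rank and the exponent}

\begin{lemm}
Let $M\leq N$ be normal subgroups of a powerful $p$-group $G$. Then $f(G/N)\leq f(G/M)$, and equality implies that $[N,G]=[M,G]$.
\end{lemm}
{\bf Proof}\ \ Let $X$ be the set of all $x\in G$ for which $xM$ has maximal order in $G/M$. This is a non-empty union of cosets of $M$, so it generates $G$ by Lemma 1.2 applied to $G/M$. For every $x\in X$ we have
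$$p^{f(G/N)}\leq |G:\langle x\rangle N|\leq |G:\langle x\rangle M|=p^{f(G/M)}.$$
This proves the inequality. If equality holds, then $N\leq\langle x\rangle M$ for every $x\in X$. Modulo $[M,G]$ the subgroup $M$ is central, so $x$ centralizes $\langle x\rangle M$, and hence $N$, modulo $[M,G]$. Since $X$ generates $G$, we get $[N,G]\leq [M,G]$. The reverse inclusion is clear. $\Box$

\begin{lemm}
Let $\{1\}=H_{0}\leq\cdots\leq H_{c}=G$ be a powerfully central chain of least length in a group $G\neq\{1\}$. Then
\begin{equation}
\{1\}=[H_{1},G]<[H_{2},G]<\cdots<[H_{c},G]=[G,G].
\end{equation}
\end{lemm}
{\bf Proof}\ \ If $[H_{i},G]=[H_{i-1},G]$ for some $2\leq i\leq c$, then $[H_{i},G]\leq H_{i-2}^{p}$. Deleting $H_{i-1}$ would then leave a shorter powerfully central chain. $\Box$

\begin{theo}
Let $G\neq\{1\}$ be powerfully nilpotent of order $p^{n}$, rank $r$, exponent $p^{e}$ and powerful class $c$. Then
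$$r\leq n-c+1\quad\mbox{and}\quad e\leq n-c+1.$$
\end{theo}
{\bf Proof}\ \ Take a chain as in Lemma 2.2. By (1) we have $|[G,G]|\geq p^{c-1}$, and so
$$p^{r}=|G:\Phi(G)|\leq |G:[G,G]|\leq p^{n-c+1}.$$
By (1) and Lemma 2.1 we also have
\begin{equation}
n-e=f(G)\geq f(G/H_{1})>f(G/H_{2})>\cdots>f(G/H_{c})=0,
\end{equation}
and so $n-e\geq c-1$. $\Box$

\begin{theo}
Given a prime $p$ and an integer $d\geq 0$, only finitely many powerfully nilpotent $p$-groups, up to isomorphism, have powerful coclass $d$.
\end{theo}
{\bf Proof}\ \ By Theorem 2.3, a non-trivial group of this kind has $d+1$ generators, each of order at most $p^{d+1}$. By Theorem 1.1(b) its order is at most $p^{(d+1)^{2}}$. $\Box$

\section{Groups of largest order}

Lemma 2.1 also leads to a better bound on the order. In this section $G\neq\{1\}$ is powerfully nilpotent of order $p^{n}$, exponent $p^{e}$, powerful class $c$ and powerful coclass $d=n-c$. We fix a chain $H_{0},\ldots,H_{c}$ as in Lemma 2.2, put $G_{k}=G^{p^{k}}$, and let $r_{k}$ be the rank of $G_{k}$. We use three more standard facts, valid for any powerful $p$-group $G$ and all $j,k\geq 0$.

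\medskip\noindent
(i) We have $G_{k}^{p^{j}}=G_{k+j}$ and $[G_{k},G]\leq G_{k+1}$. If $p=2$, then $[G_{k},G]\leq G_{k+2}$ \cite[Theorem 2.7]{DDMS}.\\
(ii) No subgroup of $G$ has larger rank than $G$ \cite[Theorem 1.12]{LM}.\\
(iii) We have $[G_{k+j},G]=[G_{k},G]^{p^{j}}$. This is a case of the interchange lemma \cite{Sh}.

\medskip\noindent
By (i) we have $G_{k+1}=\Phi(G_{k})$. Hence $G_{0}>G_{1}>\cdots>G_{e}=\{1\}$ and $|G_{k}:G_{k+1}|=p^{r_{k}}$. The next result contains the two bounds of Theorem 2.3 as its extreme cases.

\begin{prop}
For $0\leq k\leq e-1$ we have $r_{k}+k\leq d+1$, and equality implies that $[G_{k},G]=G_{k+1}$.
\end{prop}
{\bf Proof}\ \ Put $K=[G_{k},G]$ and $C_{i}=[H_{i},G]$, so that $[H_{i}G_{k},G]=C_{i}K$. Since $|C_{i}|=|C_{i}\cap K|\cdot|C_{i}K:K|$, it follows from (1) that for each $2\leq i\leq c$ we have
$$C_{i-1}\cap K<C_{i}\cap K\quad\mbox{or}\quad C_{i-1}K<C_{i}K.$$
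The first alternative holds for at most $\log_{p}|K|$ values of $i$. By Lemma 2.1, the sequence $f(G/H_{i}G_{k})$, $0\leq i\leq c$, is non-increasing and drops whenever the second alternative holds. So the second holds for at most $f(G/G_{k})$ values of $i$. As $G/G_{k}$ has exponent $p^{k}$, we obtain
\begin{eqnarray*}
c-1 & \leq & \log_{p}|K|+\log_{p}|G:G_{k}|-k\\
& = & n-r_{k}-k-\log_{p}|G_{k+1}:K|.
\end{eqnarray*}
Both assertions follow. $\Box$

\begin{theo}
We have $n\leq 1+d(d+1)/2$.
\end{theo}
{\bf Proof}\ \ It suffices to show that equality in Proposition 3.1 holds for at most one $k$. For then, as $e-1\leq d$,
$$n=\sum_{k=0}^{e-1}r_{k}\leq 1+\sum_{k=0}^{e-1}(d-k)\leq 1+\frac{d(d+1)}{2}.$$
Suppose that equality holds for both $k$ and $l$, where $k<l\leq e-1$. Then $[G_{k},G]=G_{k+1}>G_{k+2}$, so $p$ is odd by (i). By (i) and (iii) we have $[G_{l-1},G]=G_{l}\neq\{1\}$, so $G_{l-1}$ is not central.

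Let $i$ be largest such that $G_{l-1}\not\leq H_{i}$. Then $1\leq i\leq c-1$ and
$$G_{l}=[G_{l-1},G]\leq [H_{i+1},G]\leq H_{i}^{p}.$$
The group $G/H_{i}$ has exponent at least $p^{l}$, and by (2) its coexponent is at least $c-i$. By (1) we have $|H_{i}^{p}|\geq|[H_{i+1},G]|\geq p^{i}$. Therefore
$$|H_{i}:H_{i}^{p}|\leq p^{n-(l+c-i)-i}=p^{d-l}.$$
As $p$ is odd and $[H_{i},H_{i}]\leq H_{i}^{p}$, the group $H_{i}$ is powerful of rank at most $d-l$. Applying (ii) to its subgroup $G_{l}$ gives $r_{l}\leq d-l$, contrary to $r_{l}+l=d+1$. $\Box$

\medskip\noindent
{\bf Remark}. The closest earlier bound we know of is $n\leq 1+r(r+1)/2$ for groups of rank $r\geq 2$ with maximal tail \cite[Theorem 4.4]{TW}. It is noted in \cite[Section 4]{TW} that the groups attaining it have powerful coclass $r$, and such groups are constructed for all $p>r$ in \cite{TW2}. Thus Theorem 3.2 is best possible when $2\leq d<p$.

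\end{document}
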